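\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{cor}{Corollary}[section]
\newtheorem{theorem}[cor]{Theorem}
\newtheorem{prop}[cor]{Proposition}
\newtheorem{lemma}[cor]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[cor]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[cor]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddc}{\mathrm{dd}^c}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\RM}{\mathbb{R}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Conformally K\"ahler metrics of negative Ricci curvature]{Conformal Killing forms and conformally K\"ahler metrics of negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every K\"ahler metric in complex dimension $n\ge2$, on a compact or non-compact manifold, is cohomologous to a K\"ahler metric which is conformal to a complete metric with Ricci curvature between two negative constants depending only on $n$. Thus Lohkamp's existence theorem holds for conformally K\"ahler metrics, with prescribed complex structure and K\"ahler class. We also show that a compact oriented 4-manifold which has a non-trivial conformal Killing 2-form for some metric has one for a metric of negative Ricci curvature.
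\end{abstract}

\maketitle

\section{Introduction}

A {\em conformal Killing form} is a differential form whose covariant derivative has no components other than its exterior derivative and its divergence. The equation is conformally invariant, and in degree one it describes conformal vector fields. A general reference is \cite{uwe}. The simplest solutions in degree two are the rescaled K\"ahler forms of conformally K\"ahler metrics. In dimension four, every self-dual solution is of this kind away from its zeros \cite{pontecorvo}. Andrada, Barberis and Moroianu \cite{abm} used this fact to describe the 4-dimensional Lie groups with conformal Killing 2-forms.

On compact manifolds, the classical obstructions come from negative curvature. Negative Ricci curvature excludes conformal Killing 1-forms \cite{yb}. In higher degree there are vanishing theorems for negative curvature operator \cite{stepanov}, and rigidity results for co-closed solutions under negative sectional curvature \cite{bms}. This leaves the question of what negative Ricci curvature implies for a manifold with a conformal Killing 2-form, and first of all for a conformally K\"ahler manifold.

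Two well-known theorems suggest opposite answers. A compact complex manifold has a K\"ahler metric of negative Ricci curvature if and only if its canonical bundle is ample \cite{aubin,yau}. On the other hand, after the work of Gao and Yau \cite{gy} and Brooks \cite{brooks}, Lohkamp \cite{lohkamp} proved that every manifold of dimension at least three has a complete Riemannian metric with Ricci curvature between two negative constants depending only on the dimension. These constructions use general deformations of the metric, while a conformally K\"ahler metric with given complex structure and K\"ahler class depends on just two functions. A conformal change alone gives negative Ricci curvature on open manifolds \cite{lohkamp0}, and on compact ones whose Ricci curvature is already quasi-negative \cite{yuan}. It cannot do so for the Fubini--Study metric or for a flat torus, as these have conformal vector fields.

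We show in Theorem \ref{main} that two functions are nevertheless enough. Given any K\"ahler manifold $(M,\omega)$ of complex dimension $n\ge2$, there is a K\"ahler form $\omega+\ddc\f$ whose metric is conformal to a complete metric $\tilde g$ with
$$-c_2(n)\,\tilde g\le\Ric_{\tilde g}\le-c_1(n)\,\tilde g<0.$$
This applies for instance to projective spaces, tori and K3 surfaces. On a compact manifold, if one only asks for $\Ric<0$, the function $\f$ can be supported in an arbitrarily small ball, and the metric need not be K\"ahler elsewhere (Theorem \ref{local}). It follows that negative Ricci curvature places no restriction on the compact oriented 4-manifolds with conformal Killing 2-forms, nor on compact locally conformally K\"ahler manifolds.

The main step is carried out in Section \ref{3}. Starting from a conformally K\"ahler metric of negative Ricci curvature, we replace a neighbourhood of a smooth divisor by a neck. The end of the neck has controlled K\"ahler geometry, but the conformal factor decreases across it as fast as we wish. This allows us to attach another K\"ahler piece, whatever its curvature. In Section \ref{4} we do this twice. The branch divisor of a K\"ahler--Einstein cyclic cover of $\CP^n$ gives a solution on $\CP^n$, and the hyperplane at infinity then gives a solution on a ball. In Section \ref{5} copies of this ball are inserted into $M$.

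The idea of removing a cone singularity of codimension two while keeping the Ricci curvature negative comes from \cite{gy,brooks}, and that of distributing a local model along a fine net comes from \cite{lohkamp}. Our K\"ahler potentials are of Calabi type \cite{calabi}. The only deep result used in the proof is the Aubin--Yau theorem, for one hypersurface in each dimension.

\section{Preliminaries}

All manifolds are connected. Throughout the paper $n\ge2$ is the complex dimension and
$$k:=2n-2\ge2.$$
We put $\dd^c=i(\bar\partial-\partial)$, so that $\dd^c\log|z|=\dd\arg z$ on $\CM^*$ and the Euclidean metric $g_0$ of $\CM^n$ has K\"ahler form $\frac14\ddc|z|^2$. If $g$ has K\"ahler form $\omega$, then $g_\f$ is the symmetric tensor associated to $\omega+\ddc\f$. The open ball of radius $c$ about $0\in\CM^n$ is denoted by $B_c$.

\subsection{Conformal Killing forms}

A $p$-form $\sigma$ is conformal Killing if there are forms $\alpha$ and $\beta$ such that $\nabla_X\sigma=X\wedge\alpha+X\lrcorner\,\beta$ for all tangent vectors $X$. The following facts will only be needed for the corollaries; see \cite[Section 3]{abm} and \cite{pontecorvo,uwe}.

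\begin{lemma}\label{ck}
\begin{enumerate}
\item If the $p$-form $\sigma$ is conformal Killing for $g$, then $e^{(p+1)w}\sigma$ is conformal Killing for $e^{2w}g$.
\item On an oriented $4$-manifold, the self-dual and anti-self-dual parts of a conformal Killing $2$-form are conformal Killing. Where such a part $\sigma$ is non-zero, $|\sigma|^{-2}g$ is K\"ahler, with K\"ahler form a constant multiple of $|\sigma|^{-3}\sigma$.
\item Under stereographic projection and the rescaling in {\rm(1)}, parallel forms on Euclidean space extend to conformal Killing forms on the round sphere.
\end{enumerate}
\end{lemma}

\subsection{The Ricci tensor in a conformal class}

Let $g$ be a Riemannian metric in real dimension $2n$, and let $\Delta=\mathrm{tr}\,\nabla\dd$. For a function $w$ we have
\begin{equation}\label{A}
A_g(w):=-\Ric_{e^{2w}g}=k\nabla\dd w+(\Delta w)g+k\big(|\dd w|^2g-\dd w\otimes\dd w\big)-\Ric_g .
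\end{equation}
This tensor does not change if we multiply $g$ by a positive constant or add a constant to $w$. Its third term is non-negative, whence
\begin{equation}\label{lin}
A_g(w)\ge k\nabla\dd w+(\Delta w)g-\Ric_g .
\end{equation}
In terms of $u=e^{kw}$, formula \eqref{A} becomes
\begin{equation}\label{P}
P_g(u):=uA_g(w)=\nabla\dd u+\frac{\Delta u}{k}\,g-\frac{k+1}{k}\,\frac{\dd u\otimes\dd u}{u}-u\,\Ric_g .
\end{equation}
The operator $P_g$ is positively homogeneous of degree one. If $u=v^2$ for a smooth function $v$, which may have zeros, we define $P_g(u)$ by replacing $u^{-1}\dd u\otimes\dd u$ with $4\,\dd v\otimes\dd v$.

\begin{defi}
A smooth positive function $u$ is {\em admissible} for $g$ if $P_g(u)$ is positive definite, that is, if $u^{2/k}g$ has negative Ricci curvature.
\end{defi}

\begin{lemma}\label{sum}
If $u=\sum v_i^2$ is positive, then $P_g(u)\ge\sum P_g(v_i^2)$.
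\end{lemma}
\begin{proof}
The Cauchy--Schwarz inequality gives $\dd u\otimes\dd u\le4u\sum\dd v_i\otimes\dd v_i$, and the other terms in \eqref{P} are linear.
\end{proof}

The next observation is standard; compare \cite{lohkamp0,yuan}.

\begin{lemma}\label{nocrit}
Let $(Z,g)$ be compact with boundary, and let $h$ be a function without critical points on $Z$. There is $N\ge1$ such that $v=\exp(\Lambda e^{Nh})$ satisfies $P_g(v)\ge vg$ for all large $\Lambda$. In particular, every compact Riemannian manifold with non-empty boundary has an admissible function.
\end{lemma}
\begin{proof}
By \eqref{lin},
$$v^{-1}P_g(v)\ge\tfrac1k\Lambda Ne^{Nh}\big(k\nabla\dd h+(\Delta h)g+N|\dd h|^2g\big)-\Ric_g .$$
We choose $N$ so that the bracket is positive definite, and then take $\Lambda$ large. To find $h$, take a Morse function on the double of $Z$ and move its critical points off $Z$ by a diffeomorphism.
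\end{proof}

We will join admissible functions in the following situation. A sequence of Riemannian manifolds $(M_j,g_j)$, possibly with boundary, is given. Each $M_j$ is the union of two closed domains $M_j^+$ and $Z$, where $Z$ is compact and independent of $j$. The domains meet in a fixed collar $\cC=\Sigma\times[1,4]$ with second coordinate $\psi$. The rest of $Z$ is attached along $\psi=1$, and the rest of $M_j^+$ along $\psi=4$.

\begin{lemma}\label{glue}
Assume that $g_j\to g_\infty$ in $C^2(Z)$ and that $v$ is admissible on $(Z,g_\infty)$. Let $u_j$ be positive functions on $M_j^+$, admissible outside $\{1\le\psi<2\}$, such that
\begin{enumerate}
\item $u_j=\exp(\Lambda_j\psi+b_j)$ on $\cC$, where $\Lambda_j\to\infty$ and $b_j$ is bounded in $C^2(\cC)$;
\item $P_{g_j}(u_j)\ge c\,u_jg_j$ on $\{3\le\psi\le4\}$, with $c>0$ independent of $j$.
\end{enumerate}
Then for large $j$ there is an admissible function on $(M_j,g_j)$ equal to $v$ on $Z\setminus\cC$.
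\end{lemma}
\begin{proof}
Let $\chi_+(\psi)$ vanish near $\psi=1$ and equal $1$ for $\psi\ge2$. Let $\chi_-(\psi)$ equal $1$ for $\psi\le3$ and vanish near $\psi=4$. We extend both by constants and apply Lemma \ref{sum} to
$$e^{-5\Lambda_j/2}\chi_+^2u_j+\chi_-^2v .$$
For large $j$, the tensor $P_{g_j}(v)$ has a uniform positive lower bound on $Z$. On $\{1\le\psi\le2\}$ the first summand contributes $O(\Lambda_j^2e^{-\Lambda_j/2})$, which tends to zero. On $\{3\le\psi\le4\}$ it contributes at least a fixed positive multiple of $e^{\Lambda_j/2}g_j$, while the contribution of the second is bounded. Everywhere else, each summand is either zero or admissible.
\end{proof}

\section{Deformations along a divisor}\label{3}

\subsection{The product model}

For functions $f$ and $w$ of a real variable $t$ we write
$$R=e^f,\qquad a=w',\qquad q=f'+a.$$
Consider the metric $R^2(\dd t^2+\dd\theta^2)+|\dd y|^2$ on $\RM^2\times\RM^k$. The first factor has Gauss curvature $-f''/R^2$, and
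$\nabla\dd w=(a'-f'a)\,\dd t^2+f'a\,\dd\theta^2$. By \eqref{A}, the tensor $A(w)$ is diagonal. Its eigenvalues on $\partial_t$, $\partial_\theta$ and $\RM^k$ are $m_1/R^2$, $m_2/R^2$ and $m_3/R^2$, where
\begin{equation}\label{m}
m_1=q'+ka'+ka(a-q),\qquad m_2=q'+kaq,\qquad m_3=a'+ka^2.
\end{equation}
This metric is obtained from the flat one, for which $R=e^t$, by adding a K\"ahler potential $\Phi(t)$ with
\begin{equation}\label{Phi}
\Phi''=R^2-e^{2t}.
\end{equation}
We start from the following solution of \eqref{Phi}, where $\delta\in(0,1]$ and $\e:=\delta e^{t/4}$:
\begin{equation}\label{start}
w=\e,\qquad R^2=e^{2t}(1+8k\e),\qquad \Phi=\tfrac{128k}{81}\,e^{2t}\e .
\end{equation}
Here $a=\e/4$, $f'=1+O(\e)$ and $f''=k\e/4+O(\e^2)$, so
\begin{equation}\label{mstart}
(m_1,m_2,m_3)=\tfrac{\e}{16}\,(k+1,\ 8k+1,\ 1)+O(\e^2).
\end{equation}
The ratio $a^2/R$ tends to infinity as $t\to-\infty$. The next lemma shows that, going on in the same direction, we can bring $R$ back to a fixed size while this ratio stays large.

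\begin{lemma}\label{profile}
Fix $\delta,\ell\in(0,1]$. For every sufficiently small $r>0$ there are a number $t_*<\log r$ and smooth functions $f,w,\Phi$ on $[t_*-2,\infty)$ which satisfy \eqref{Phi}, $a>0$ and $R\ge e^t$, agree with \eqref{start} for $t\ge\log r$, and have the following properties.
\begin{enumerate}
\item On $[t_*,\log r]$ we have
$$m_i\ge\tfrac14a^2,\qquad a^2\ge L_rR,\qquad |\Phi'|\le R\le\ell,$$
$$|f'|\le C(1+a),\qquad |f''|+|a'|\le C(1+a)^2,$$
where $C$ depends only on $n$, and $L_r\to\infty$ as $r\to0$.
\item On $[t_*-2,t_*]$ we have $R=\ell$ and $a'\ge a\ge1$, with $a'=a$ for $t\le t_*-\frac12$. Moreover $a(t_*-2)\to\infty$ and $\Phi'(t_*)\to0$ as $r\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prescribe $a$ and $q$ for decreasing $t$. This determines $w$, $f$ and $\Phi$ by integration. All transitions below use fixed monotone cut-off functions which are constant near the ends of their intervals.

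On $[\log r-1,\log r]$ we keep $a=\e/4$, so that $a'=a/4$. Let $q_0$ be the function $q$ given by \eqref{start}. For small $r$ we have $q_0>a/2$, and both $q=q_0$ and $q=a/2$ give $m_i\ge a/8$, by \eqref{mstart} and \eqref{m}. Set
$$q=(1-\chi)q_0+\chi a/2,$$
where $\chi$ goes from $0$ to $1$ as $t$ decreases. The $m_i$ are affine in $(q,q')$, and the additional term $\chi'(a/2-q_0)$ in $q'$ is non-negative. Hence $m_i\ge a/8\ge a^2/4$.

From now on we write $q=\kappa a$ and $a'=\gamma a^2$. Since $w'>0$, we may use $w$ as a variable, and we denote $\dd/\dd w$ by a dot. Then
\begin{equation}\label{dot}
\dot a=\gamma a,\qquad \dot R=(\kappa-1)R,
\end{equation}
and \eqref{m} reads
$$\frac{m_1}{a^2}=\dot\kappa+(\kappa+k)\gamma+k(1-\kappa),\qquad
\frac{m_2}{a^2}=\dot\kappa+(\gamma+k)\kappa,\qquad \frac{m_3}{a^2}=\gamma+k.$$
As $k\ge2$, these three numbers are at least $\frac14$ in each of the two cases
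\begin{equation}\label{cases}
\kappa\equiv\tfrac12,\ \ \gamma\ge-\tfrac14;\qquad\qquad \gamma=1,\ \ \tfrac12\le\kappa\le1,\ \ \dot\kappa\ge-1 .
\end{equation}

On $[\log r-2,\log r-1]$ we keep $\kappa=\frac12$ and pass from the equation $a'=a/4$ to the equation $a'=-a^2/4$ by a convex combination. On the two unit intervals considered so far, $R/r$ and $a/(\delta r^{1/4})$ lie between positive constants, and $f'$, $f''$ and $a'$ are bounded.

We continue with $\kappa=\frac12$ and $\gamma=-\frac14$. By \eqref{dot}, the ratio $a^2/R$ is then constant and $R\to\infty$ as $w\to-\infty$. We end this stage with two transitions. While $w$ decreases by $1$, we raise $\gamma$ from $-\frac14$ to $1$. While $w$ decreases by $1$ once more, we raise $\kappa$ from $\frac12$ to $1$, with $|\dot\kappa|\le1$. Together these multiply $R$ and $a$ by fixed positive numbers, so we can begin them at such a moment that the final value of $R$ is $\ell$. Let $t_*$ be the final value of $t$.

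One of the cases \eqref{cases} holds throughout $[t_*,\log r-1]$, so $m_i\ge a^2/4$. The bound $a^2\ge L_rR$ holds with $L_r$ a fixed multiple of $\delta^2r^{-1/2}$. The bounds on $f'$, $f''$ and $a'$ follow from $f'=(\kappa-1)a$ and $a'=\gamma a^2$. We have $R\ge e^t$ because $q\le q_0$ on the first interval and $f'\le0$ afterwards. In particular $0\le\Phi''\le R^2$. On the stage where $a^2/R$ is constant we have $|\dd t|=2|\dd R|/(aR)$, and the last two transitions have $t$-length $O((L_r\ell)^{-1/2})$. Therefore
$$|\Phi'|\le C\big(r^2+L_r^{-1/2}R^{3/2}\big)\qquad\text{on }[t_*,\log r].$$
Since $r\le CR$, this gives $|\Phi'|\le R$ for small $r$, as well as $\Phi'(t_*)\to0$.

Finally, for $t\le t_*$ we keep $\kappa=1$, so that $R=\ell$. While $w$ decreases by $1$, we pass from $a'=a^2$ to $a'=a$ by a convex combination, and afterwards we keep $a'=a$. As $a(t_*)^2\ge L_r\ell\to\infty$, this transition changes $a$ by a bounded factor and its $t$-length tends to zero. This proves (2).
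\end{proof}

\subsection{The neck}

Let $(X,g,\omega)$ be a compact K\"ahler manifold and let $D\subset X$ be a smooth divisor, defined by a section $\zeta$ of $\mathcal O(D)$. A Hermitian metric on $\mathcal O(D)$ will be called {\em normalized} if $|\dd\zeta(\nu)|=1$ for all unit normal vectors $\nu$ of $D$. This condition only prescribes the Hermitian metric over $D$. We fix such a metric and put
$$\rho=|\zeta|,\qquad t=\log\rho .$$
The form $\ddc t$ extends smoothly from $X\setminus D$ to $X$.

\begin{prop}\label{neck}
Let $u_0$ be admissible on $(X,g)$. For every sufficiently small $\ell>0$ there are sequences $t_j\to-\infty$ and $\Lambda_j\to\infty$, and smooth functions $\Phi_j,w_j$ on $[t_j,\infty)$, with the following properties.
\begin{enumerate}
\item On $\{t\ge t_j\}$, the tensor $g_j:=g_{\Phi_j(t)}$ is a K\"ahler metric for which $u_j:=u_0e^{kw_j(t)}$ is admissible.
\item Put $s=t-t_j$ and $\psi=e^s$. On $\{1\le\psi\le4\}$ we have $u_j=u_0e^{\Lambda_j\psi}$ and $P_{g_j}(u_j)\ge u_jg_j$.
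\item The functions $\Phi_j(t_j+s)$ converge to $\frac12\ell^2(s-2)^2$ in $C^\infty([0,\log4])$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $u_0=e^{kw_0}$. We first compare $X$ with the product model. Fix a smooth retraction onto $D$ whose fibres meet $D$ orthogonally. Around each point of $D$ we use smooth coordinates $(z,y)\in\CM\times\RM^k$ centred at that point. Here $z=e^{t+i\theta}$ is the coefficient of $\zeta$ in a local unitary frame, and $y$ is the pull-back of a chart of $D$ which is orthonormal at the origin. Since $D$ is compact, these charts can be chosen with uniform bounds.

By the normalization, $g=|\dd z|^2+|\dd y|^2+E$, where $E$ is smooth and vanishes at the origin. Since $z$ is the product of a holomorphic function and a nowhere vanishing smooth function, $\dd^ct=\dd\theta+\beta$ for a smooth 1-form $\beta$. Let $B$ be the smooth symmetric tensor associated to $\ddc t$, and put $B'=2\,\dd\theta\cdot\beta+\beta^2$. From $\ddc\Phi(t)=\Phi''\dd t\wedge\dd^ct+\Phi'\ddc t$ and \eqref{Phi} we get
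\begin{equation}\label{exp}
g_{\Phi(t)}=R^2(\dd t^2+\dd\theta^2)+|\dd y|^2+E+\Phi'B+\Phi''B' .
\end{equation}

A point $x\notin D$ close to $D$ has coordinates $(t_x,\theta_x,0)$ in one of these charts. Given numbers $R_x\in[\rho(x),1]$ and $\mu\ge1$, we put $\lambda=R_x/\mu$ and introduce coordinates $(T,\Theta,Y)$ by
$$t=t_x+T/\mu,\qquad\theta=\theta_x+\Theta/\mu,\qquad y=\lambda Y .$$
Let $\|\cdot\|$ denote the norm of the 2-jet at $x$ in these coordinates. The derivatives of $(z,y)$ of orders one to three are $O(\lambda)$ at $x$. Also $|z(x)|\le R_x$ and $\dd\theta=\dd\Theta/\mu$. Hence
\begin{equation}\label{err}
\begin{gathered}
\|\lambda^{-2}E\|\le CR_x,\qquad\|\lambda^{-2}B\|\le C,\qquad\|\lambda^{-2}B'\|\le C/R_x,\\
\|w_0-w_0(x)\|\le CR_x .
\end{gathered}
\end{equation}
In this proof the constants are independent of $x$, $\delta$, $\ell$ and $r$. We identify bilinear forms at $x$ with their matrices in the coordinates $(T,\Theta,Y)$. By \eqref{A}, the matrix of $A$ is a smooth function of the 2-jets of the rescaled metric and of the function.

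{\em Step 1: the functions \eqref{start}.} Take $R_x=\rho(x)$ and $\mu=1$. By \eqref{err}, the 2-jet of the pair $(\lambda^{-2}g,\,w_0-w_0(x))$ differs by $O(\rho)$ from that of the flat pair $(e^{2T}(\dd T^2+\dd\Theta^2)+|\dd Y|^2,\,0)$. We have $\|\Phi'\|+\|\Phi''\|\le C\e\rho^2$. So by \eqref{exp}, the passage to $g_{\Phi(t)}$ and $w_0+w(t)$ adds to this 2-jet the term
$$\e(x)\Big[\big(8k\,e^{9T/4}(\dd T^2+\dd\Theta^2),\ e^{T/4}\big)+O(\rho)\Big].$$
The derivative of $A$ at the flat pair in the leading direction is given by \eqref{mstart}. The mean value theorem yields
\begin{multline*}
A_{g_{\Phi(t)}}(w_0+w(t))-A_g(w_0)\\
=\tfrac\e{16}\big[\mathrm{diag}(k+1,8k+1,1,\dots,1)+O(\rho+\e)\big].
\end{multline*}
As $\e\le\rho^{1/4}$, there is $\rho_0>0$, independent of $\delta$, such that $g_{\Phi(t)}$ and $A_{g_{\Phi(t)}}(w_0+w(t))$ are positive definite on $\{0<\rho\le\rho_0\}$. We fix $\delta$ so small that the same holds on the compact set $\{\rho\ge\rho_0\}$.

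Now let $f,w,\Phi$ be given by Lemma \ref{profile}. Step 1 settles the region $t\ge\log r$.

{\em Step 2: the region $t_*\le t\le\log r$.} Take $R_x=R(t_x)$ and $\mu=1+a(t_x)$. By Lemma \ref{profile}(1), the 2-jets of $R/R_x$ and $w-w(t_x)$ are bounded, $\|\Phi'\|\le CR_x$ and $\|\Phi''\|\le CR_x^2$. From \eqref{exp} and \eqref{err} we obtain
\begin{equation}\label{close}
\big\|\lambda^{-2}g_{\Phi(t)}-(R/R_x)^2(\dd T^2+\dd\Theta^2)-|\dd Y|^2\big\|\le CR_x\le C\ell .
\end{equation}
Thus for small $\ell$ the tensor $g_{\Phi(t)}$ is positive definite, and
\begin{align*}
A_{g_{\Phi(t)}}(w_0+w(t))&=\mu^{-2}\,\mathrm{diag}(m_1,m_2,m_3,\dots,m_3)+O(R_x)\\
&\ge\Big(\frac{a^2}{4(1+a)^2}-CR_x\Big)\mathrm{Id}.
\end{align*}
The last bracket is at least $\frac1{16}-C\ell$ where $a\ge1$, and at least $(\frac1{16}L_r-C)R_x$ where $a\le1$. It is therefore positive if $\ell$ and $r$ are small.

{\em Step 3: the region $t_*-2\le t\le t_*$.} Here $R=\ell$ and $|\Phi'|\le3\ell$, so \eqref{close} holds with $R_x=\ell$ and $\mu=1$. The matrices of the Ricci tensor, of $\nabla\dd t$ and of $\nabla\dd w_0$ are then $O(\ell)$, and
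$$\nabla\dd(w_0+w(t))=a'\,\dd T^2+O(\ell a).$$
By \eqref{lin} and $a'\ge a\ge1$, for small $\ell$ we get
$$A_{g_{\Phi(t)}}(w_0+w(t))\ge\big(\tfrac12a'-C\ell a\big)\mathrm{Id}\ge\tfrac14\mathrm{Id}\ge g_{\Phi(t)} .$$

To conclude, take a sequence $r\to0$ and set $t_j=t_*-2$ and $\Lambda_j=ka(t_j)$. Since $\log4<\frac32$, for $0\le s\le\log4$ we have $kw'=\Lambda_je^s$. For $0\le s\le2$ we have $\Phi''=\ell^2-e^{2t}$, and $\Phi'$ tends to zero at $s=2$. Adding suitable constants to $w$ and $\Phi$ gives (2) and (3).
\end{proof}

\section{The projective space and the ball}\label{4}

\subsection{The projective space}

\begin{prop}\label{cpn}
There is a K\"ahler metric on $\CP^n$ which has an admissible function.
\end{prop}
\begin{proof}
Let $d=n+3$ and $Q=x_0^d+\dots+x_n^d$. Consider the smooth hypersurface $X=\{x_{n+1}^d=Q\}\subset\CP^{n+1}$. The projection $\pi:X\to\CP^n$ is a cyclic cover of degree $d$. It is ramified along $D=\{x_{n+1}=0\}$, which we identify with $\{Q=0\}\subset\CP^n$. The canonical bundle $K_X=\pi^*\mathcal O(1)$ is ample. By \cite{aubin,yau}, $X$ has a unique K\"ahler metric $g$ with $\Ric_g=-g$. This metric is invariant under the deck group, and $u_0=1$ is admissible.

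By the $\ddc$-lemma, the K\"ahler form of $g$ can be written as
$$\omega=\pi^*\alpha+\ddc\eta,$$
where $\alpha$ is a smooth closed real $(1,1)$-form on $\CP^n$ and $\eta$ is a smooth invariant function on $X$. We extend $\eta|_D$ smoothly to $\CP^n$ and absorb $\ddc$ of this extension into $\alpha$. Then $\eta|_D=0$ and $\alpha|_D=\omega|_D$.

Choose a Hermitian metric on $\mathcal O(1)\to\CP^n$ whose pull-back is normalized for $\zeta=x_{n+1}$, and apply Proposition \ref{neck}. Since $e^{dt}=|Q|$, the resulting metrics $g_j$ and functions $u_j$ descend to $M_j^+:=\{t\ge t_j\}\subset\CP^n$. It remains to fill in a neighbourhood of $D$ in $\CP^n$.

Fix a smooth function $\Psi$ on $(-\infty,\log4]$ such that $\Psi''>0$, $\Psi=\frac12(s-2)^2$ for $s\ge0$, and $\Psi''=e^{2ds}$ for $s\le-1$. Its derivative is bounded. Near $D$, the function $\Psi(s)$ is a linear combination of $1$, $t$ and $|Q|^2$, so $\ddc\Psi(s)$ extends smoothly across $D\subset\CP^n$. Let $\chi(\psi)$ vanish near $\{\psi\le1\}$ and equal $1$ near $\{\psi\ge2\}$. On $\{\psi\le4\}\subset\CP^n$ we define the smooth closed $(1,1)$-form
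\begin{equation}\label{cap}
\tilde\omega_j=\alpha+\ell^2\ddc\Psi(s)+\ddc\Big(\chi(\psi)\big(\eta+\Phi_j(t)-\ell^2\Psi(s)\big)\Big).
\end{equation}
For $\psi\ge2$ it is the K\"ahler form of $g_j$, by which we extend it to all of $\CP^n$.

We claim that these forms converge on $\{\psi\le4\}$. Let $p:\mathcal N\to D$ be the line bundle $\mathcal O(d)|_D$. Near $D$, identify $\mathcal O(d)$ unitarily with the pull-back of $\mathcal N$ by a smooth retraction, using the identity over $D$. For large $j$, the section $e^{-dt_j}Q$ then gives a diffeomorphism from $\{\psi\le4\}$ onto the fixed disc bundle
$$Z=\{\xi\in\mathcal N:\ |\xi|\le4^d\},$$
under which $\psi=|\xi|^{1/d}$. Let $(z,y)$ be local holomorphic coordinates on $\CP^n$, where $z$ represents $Q$ in a holomorphic frame. As functions on $Z$, the holomorphic coordinates $(e^{-dt_j}z,y)$ converge smoothly to holomorphic coordinates of $\mathcal N$. Hence the complex structures converge to that of $\mathcal N$. Likewise, any smooth form on $\CP^n$ converges to the pull-back of its restriction to $D$.

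On the collar $\{1\le\psi\le4\}$, the function $\eta$ tends smoothly to zero, because it is a smooth function of $(z^{1/d},y)$ vanishing on $D$. By Proposition \ref{neck}(3), the last term in \eqref{cap} tends to zero. Thus $\tilde\omega_j$ converges smoothly on $Z$ to
$$p^*(\omega|_D)+\ell^2\Psi'(s)\,p^*(\ddc t|_D)+\ell^2\Psi''(s)\,\dd s\wedge\dd^cs .$$
The last term is non-negative, and it is positive on the fibres, also along the zero section. As $\Psi'$ is bounded, the limit is a K\"ahler form if $\ell$ was chosen small enough. So $\tilde\omega_j$ is K\"ahler for large $j$.

By Lemma \ref{nocrit}, the limit metric has an admissible function on $Z$. The statement now follows from Lemma \ref{glue}.
\end{proof}

\subsection{The ball}

\begin{prop}\label{ball}
There is $N\ge1$ such that for every sufficiently large $\Lambda$ one can find $\f_\Lambda\in C_c^\infty(B_{1/4})$ and a function $U$ on $\overline B_6$ with the following properties. The tensor $(g_0)_{\f_\Lambda}$ is a K\"ahler metric, $U$ is admissible for it, and
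$$U=\exp(\Lambda|z|^{-N}),\qquad P_{g_0}(U)\ge Ug_0\qquad\text{for }\ \tfrac14\le|z|\le6 .$$
\end{prop}
\begin{proof}
Let $\omega$ and $u_0$ be the K\"ahler form and the admissible function of Proposition \ref{cpn}. Write $\CP^n=\CM^n\cup H$, where $H$ is the hyperplane at infinity, and let $p:\CM^n\setminus\{0\}\to H$ be the radial projection. We can choose a normalized Hermitian metric on $\mathcal O(H)$ such that $\rho=h(p(z))/|z|$ near $H$, for some positive function $h$ on $H$. On $\CM^n$ we have $\omega=\ddc(\eta-bt)$, with $b\in\RM$ and $\eta\in C^\infty(\CP^n)$.

Apply Proposition \ref{neck} with $D=H$, and use $e^{t_j}z$ as a new coordinate on $\CM^n$, again called $z$. On any compact subset of $\CM^n\setminus\{0\}$ we then have $\psi=h(p(z))/|z|$ for large $j$. So the collar $\cC=\{1\le\psi\le4\}$ depends neither on $j$ nor on $\ell$. Choose $c$ with $\cC\subset B_c$.

On $\cC$, the functions $\eta$ and $u_0$ converge smoothly to $\eta\circ p$ and $u_0\circ p$. The K\"ahler potentials $F_j=\eta-bs+\Phi_j(t)$ of $g_j$ therefore converge on $\cC$ to
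$$F_\infty=\eta\circ p-bs+\tfrac12\ell^2(s-2)^2 .$$
This function is defined on all of $\CM^n\setminus\{0\}$, and
$$\ddc F_\infty=p^*(\omega|_H)+\ell^2(s-2)\,p^*(\ddc t|_H)+\ell^2\,\dd s\wedge\dd^cs .$$
We fix $\ell$ so small that this form is positive on the compact set $\{\psi\le4,\ |z|\le2c\}$.

For a large constant $K$, the function $K(|z|^2-c^2)$ is smaller than $F_\infty-1$ on $\cC$ and larger than $F_\infty+1$ near $|z|=2c$. A regularized maximum of two strictly plurisubharmonic functions is smooth and strictly plurisubharmonic, and it can be chosen equal to the larger one where they differ by more than $1$ \cite[Lemma I.5.18]{demailly}. We thus obtain a strictly plurisubharmonic function $F$ on $\{\psi\le4\}$ which equals $F_\infty$ on $\cC$ and $K(|z|^2-c^2)$ on a neighbourhood of $\{|z|\ge2c\}$. With $\chi$ as in \eqref{cap}, define $\tilde F_j$ on $\CM^n$ by
$$\tilde F_j=F_j\ \ \text{for }\psi\ge2,\qquad \tilde F_j=F+\chi(\psi)(F_j-F_\infty)\ \ \text{for }\psi\le4 .$$
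It converges smoothly to $F$ on $\{\psi\le4\}$, and it is strictly plurisubharmonic on $\CM^n$ for large $j$.

We now dilate $\CM^n$ so that $2c=\frac14$, and multiply all potentials by a constant so that the metrics are equal to $g_0$ for $|z|\ge\frac14$. Neither operation depends on $j$. The metric defined by $\tilde F_j$ is then of the form $(g_0)_\f$ with $\f\in C_c^\infty(B_{1/4})$.

Apply Lemma \ref{nocrit} to the limit metric on $Z=\{\psi\le4,\ |z|\le6\}$ and to the function $-\log|z|$. This gives $N$ such that $v=\exp(\Lambda|z|^{-N})$ satisfies the required inequality on $Z$ for all large $\Lambda$. For each such $\Lambda$, Lemma \ref{glue} with $M_j=\overline B_6$ and $b_j=\log u_0$ provides $U$ once $j$ is large enough.
\end{proof}

\section{Conformally K\"ahler metrics of negative Ricci curvature}\label{5}

\begin{theorem}\label{main}
For every $n\ge2$ there are constants $c_2>c_1>0$ with the following property. On every K\"ahler manifold $(M,g)$ of complex dimension $n$ there are smooth functions $\f$ and $w$ such that $g_\f$ is a K\"ahler metric, $\tilde g=e^{2w}g_\f$ is complete, and
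$$-c_2\,\tilde g\le\Ric_{\tilde g}\le-c_1\,\tilde g .$$
The metric $\tilde g$ carries nowhere vanishing conformal Killing forms of every even degree.
\end{theorem}
\begin{proof}
We use two parameters: $\Lambda$, as in Proposition \ref{ball}, and a small number $\delta>0$. They will be chosen in this order, depending only on $n$. The constants denoted by $C$ depend only on $n$, and not on these parameters.

There is a positive $\delta$-Lipschitz function $r$ on $M$ such that every $p\in M$ is the centre of a holomorphic chart $z_p$ onto $B_{20}$ in which $r(p)^{-2}g$ is $\delta$-close to $g_0$ in $C^2$. Indeed, such charts exist at all scales below some positive continuous function $r_0(p)$, and we may take
$$r(p)=\inf_{p'\in M}\big(r_0(p')+\delta\,\mathrm{dist}(p,p')\big).$$
Choose a maximal family of points $p_j$ for which the sets $z_{p_j}^{-1}(B_1)$ are disjoint. Write $z_j=z_{p_j}$, $r_j=r(p_j)$ and $V_j(c)=z_j^{-1}(B_c)$.

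If $z_p^{-1}(B_6)$ meets $z_{p'}^{-1}(B_6)$, then $r(p)/r(p')=1+O(\delta)$, and the transition map is defined on $B_6$ and is $(1+O(\delta))$-bi-Lipschitz there. For small $\delta$ this has three consequences. By maximality, the sets $V_j(3)$ cover $M$. By comparison of volumes, each $V_j(6)$ meets at most $C$ of the sets $V_i(6)$. By the Cauchy estimates, the derivatives of the transition maps up to order three are bounded by $C$ on $\overline B_5$.

Fix cut-off functions $\alpha$ and $\beta$ on $\CM^n$, where $\alpha=1$ on $B_4$ and $\alpha=0$ outside $B_5$, while $\beta=0$ on $B_{1/4}$ and $\beta=1$ outside $B_{1/2}$. With $\f_\Lambda$ and $U$ from Proposition \ref{ball}, put
$$\chi_j=\alpha(z_j)\prod_{i\ne j}\beta(z_i),\qquad u_j=r_j^{-k}\chi_j^2\,U(z_j),$$
$$\f=\sum_jr_j^2\,\f_\Lambda(z_j),\qquad u=\sum_ju_j,\qquad\tilde g=u^{2/k}g_\f .$$
The sums and products are locally finite.

On $V_j(\frac14)$ we have $\chi_j=1$, and $\chi_i=0$ for $i\ne j$. So in the chart $z_j$, the metric $\tilde g$ is $C^2$-close on this ball to the fixed metric $U^{2/k}(g_0)_{\f_\Lambda}$, if $\delta$ is small in terms of $\Lambda$. This metric has negative Ricci curvature, so the required bounds hold on $V_j(\frac14)$.

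Now let $x$ lie in none of the sets $V_i(\frac14)$. Then $g_\f=g$ near $x$. Choose $j$ such that $|z_j(x)|$ is minimal, so that $\frac14\le|z_j(x)|<3$. Since the sets $V_i(1)$ are disjoint, $\chi_j=1$ near $x$. If $\delta$ is small in terms of $\Lambda$, Proposition \ref{ball} gives
\begin{equation}\label{good}
P_g(u_j)\ge\tfrac12\,u_j\,r_j^{-2}g\qquad\text{at }x.
\end{equation}
For the same reason, $P_g(u_i)\ge0$ at $x$ whenever $\chi_i$ is identically $1$ or identically $0$ near $x$.

For any other index $i$, either $|z_i(x)|\ge4$, or else $|z_j(x)|\le\frac12$ and $|z_i(x)|\ge1$. In both cases
$$|z_i(x)|^{-N}\le|z_j(x)|^{-N}-\tau,\qquad\text{where }\ \tau:=3^{-N}-4^{-N}>0 .$$
By \eqref{P} and the explicit form of $U$, it follows that
\begin{equation}\label{bad}
P_g(u_i)\ge-C\Lambda^2e^{-\tau\Lambda}\,u_j\,r_j^{-2}g\qquad\text{at }x.
\end{equation}
There are at most $C$ such indices. We fix $\Lambda$ so large that \eqref{good}, \eqref{bad} and Lemma \ref{sum} give $P_g(u)\ge\frac14u_jr_j^{-2}g$, and then we fix $\delta$.

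At $x$ we have $r_j^ku\ge r_j^ku_j\ge1$, and the 2-jet of $r_j^ku$ in the chart $z_j$ is bounded in terms of $n$ and $\Lambda$. Hence both $\tilde g$ and $-\Ric_{\tilde g}=P_g(u)/u$ lie between two positive multiples of $r_j^{-2}g$, with factors depending only on $n$. This proves the curvature bounds.

In both regions $\tilde g$ is uniformly equivalent to $r^{-2}g$. Every point lies in some $V_j(3)$, and $V_j(4)$ is relatively compact. So all closed $\tilde g$-balls of some fixed radius are compact, and $\tilde g$ is complete. The last assertion follows from Lemma \ref{ck}(1), applied to the powers of the K\"ahler form of $g_\f$.
\end{proof}

On a compact manifold, a single ball is enough to make the Ricci curvature negative.

\begin{theorem}\label{local}
Let $(M,g)$ be a compact Riemannian manifold without boundary, of dimension $2n\ge4$. Assume that $g$ is K\"ahler on a non-empty open set $V$, for some complex structure on $V$. Then there is $\f\in C_c^\infty(V)$ such that the tensor equal to $g_\f$ on $V$ and to $g$ elsewhere is a metric conformal to a metric of negative Ricci curvature.
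\end{theorem}
\begin{proof}
In suitable holomorphic coordinates at a point of $V$, the metric has a potential $\frac14|z|^2+h$ with $h=O(|z|^3)$. If $\chi$ is a cut-off function equal to $1$ near $0$, then $\ddc(\chi(z/\e)h)=O(\e)$. Subtracting this form for small $\e$ and multiplying the metric by a constant, we may assume that $V$ contains the Euclidean ball $\overline B_6$.

On this ball we use the metrics and the functions $U$ of Proposition \ref{ball}, with $\Lambda\to\infty$. Put $\psi=(5/|z|)^N$, so that $U=\exp(5^{-N}\Lambda\psi)$ on $\{1\le\psi\le4\}$. On $Z=M\setminus\{|z|<5\cdot4^{-1/N}\}$ the metric does not depend on $\Lambda$, and it has an admissible function by Lemma \ref{nocrit}. We conclude by Lemma \ref{glue}.
\end{proof}

\begin{cor}\label{four}
If a compact oriented $4$-manifold carries a non-trivial conformal Killing $2$-form for some metric, then it carries one for a metric of negative Ricci curvature. The two metrics can be taken conformal to each other outside an arbitrarily small ball.
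\end{cor}
\begin{proof}
By Lemma \ref{ck}, we may assume that the form is self-dual or anti-self-dual. After a conformal change and a constant rescaling of the form, we may also assume that on a small ball it is the K\"ahler form of the metric. Apply Theorem \ref{local} to this ball, and add $\ddc\f$ to the form. The new form is parallel on the ball and unchanged outside the support of $\f$, so it is conformal Killing. It remains to use Lemma \ref{ck}(1).
\end{proof}

\begin{cor}
For $n\ge2$, the sphere $\mathbb S^{2n}$ has a metric of negative Ricci curvature with non-trivial conformal Killing forms of every even degree.
\end{cor}
\begin{proof}
Choose a metric in the round conformal class which is Euclidean on a ball of the stereographic chart. By Lemma \ref{ck}(3), the powers of the Euclidean K\"ahler form on this ball extend to conformal Killing forms on the sphere. Apply Theorem \ref{local}, and replace these forms on the ball by the powers of the new K\"ahler form.
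\end{proof}

\begin{cor}
Every compact locally conformally K\"ahler manifold of complex dimension at least $2$ has a locally conformally K\"ahler metric of negative Ricci curvature, with the same complex structure and the same Lee class.
\end{cor}
\begin{proof}
After a conformal change, the metric is K\"ahler on a ball. Adding $\ddc\f$ there does not change the Lee form, and conformal changes modify it by exact forms.
\end{proof}

\begin{remark}
One cannot take $c_1=c_2$ in Theorem \ref{main}. More generally, suppose that $M$ is compact and that the negative tensor $\Ric_{\tilde g}$ is invariant under the complex structure $J$. By \eqref{A}, the $g_\f$-Hessian of $e^{-w}$ is then $J$-invariant, so $J\,\mathrm{grad}\,e^{-w}$ is a Killing field of $g_\f$ (compare \cite{derdzinski}). It is conformal for $\tilde g$, and hence zero \cite{yb}. Thus $w$ is constant and the canonical bundle is ample.
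\end{remark}

Our proof gives no explicit value for $c_2/c_1$. We do not know its best value, nor whether a compact conformally K\"ahler manifold whose negative Ricci curvature is sufficiently pinched must be of general type.

\end{document}
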